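\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hel}{\mathsf{h}}
\newcommand{\ep}{\varepsilon}
\title[Rate of convergence of the complex Monge-Amp\`ere flow]{Long time behavior of the complex Monge-Amp\`ere flow on compact K\"ahler manifolds: the rate of convergence for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\mu$ be any non-pluripolar probability measure on a compact K\"ahler manifold, and let $\psi$ be its Monge-Amp\`ere potential in a big cohomology class. We show that the flow $\MA(u_t)=e^{\partial_tu}\mu$ converges to $\psi$ modulo constants, and we bound its speed from both sides by the distribution function $m(s)=\mu(\psi\le V_\theta-s)$. If $m$ is doubling, the entropy of $\MA(u_t)$ relative to $\mu$ is comparable to $m(t)$. The decay of the entropy characterizes each energy class $\E^p$, $p>0$, and it is exponential if $\psi$ has minimal singularities. The proof rests on a weak Poincar\'e inequality which holds for every current of full Monge-Amp\`ere mass.
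\end{abstract}
\maketitle

\section{Introduction}

This paper studies how fast the complex Monge-Amp\`ere flow converges when its right-hand side is a general measure. Let $X$ be a compact connected K\"ahler manifold of dimension $n$ with a smooth volume form $dV$. Let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, and let $V_\theta$ be the largest non-positive $\theta$-psh function. If $\theta$ is semi-positive, then $V_\theta=0$. We write $\theta_v=\theta+dd^cv$. All products of currents are non-pluripolar products, and those of top degree are divided by the volume of the class. We put $\MA(v)=\theta_v^n$, and we let $\E$ be the set of $\theta$-psh functions for which $\MA(v)$ is a probability measure. Our equation is
\begin{equation}\label{flow}
\MA(u_t)=e^{\dot u_t}\mu \quad\text{on } X,\qquad t>0,
\end{equation}
where
\begin{itemize}
\item $\mu$ is a probability measure which does not charge pluripolar sets,
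\item the initial value $u_0$ is $\theta$-psh and $V_\theta-A\le u_0\le V_\theta$ for some $A\ge0$.
\end{itemize}
By \cite{GZ07,BEGZ10}, there is a unique $\psi\in\E$ with
\[
\MA(\psi)=\mu,\qquad \sup_X\psi=0.
\]
Thus we allow every measure for which \eqref{flow} has a stationary solution in $\E$.

For smooth positive data, Cao \cite{Cao85} proved that \eqref{flow} converges exponentially fast. On a Calabi-Yau manifold this is the convergence of the K\"ahler-Ricci flow to the Ricci-flat metric. Convergence on singular Calabi-Yau varieties was proved by Eyssidieux, Guedj and Zeriahi \cite{EGZ16} with viscosity methods, and by Guedj, Lu and Zeriahi \cite[Theorem D]{GLZ20} with pluripotential methods. These two theorems state no rate. The theory of \cite{GLZ20} needs an $L^p$ density with $p>1$, and so does its extension to big classes by Dang \cite{Da22}.

Kang \cite{Ka26} recently went beyond densities. For semi-positive $\theta$, he constructed the flow on finite time intervals when $\psi$ is bounded, and proved its uniqueness. This raises the question of what becomes of Cao's theorem for general measures. Cao's argument uses the Li-Yau Harnack inequality, which is not available here. The comparison principle gives no decay either, since \eqref{flow} has no term of order zero. We answer the question for equation \eqref{flow}. We do not treat the time dependent forms and the terms $F(t,x,u)$ which are allowed in \cite{GLZ20,Ka26}.

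Since $\psi$ may be unbounded, we need a notion of unbounded solution.

\begin{definition}\label{def}
A family $(u_t)_{t>0}$ in $\E$ is a solution with initial value $u_0$ if
\begin{itemize}
\item for $\mu$-a.e. $x$, the function $t\mapsto u_t(x)-nt\log t$ is finite and concave on $(0,\infty)$, and tends to $u_0(x)$ as $t\to0$,
\item \eqref{flow} holds for every $t>0$, where $\dot u_t$ is the right derivative.
\end{itemize}
\end{definition}

There is exactly one solution (Theorem \ref{wellposed}), and it is the usual one in the settings of \cite{Cao85,GLZ20,Ka26} (Remark \ref{same}). We measure its distance from equilibrium by the relative entropy
\[
H(t):=\int_X\log\frac{\MA(u_t)}{\mu}\,\MA(u_t)=\int_X\dot u_t\,e^{\dot u_t}\,d\mu .
\]
For $v\in\E$ we set
\[
d_v:=V_\theta+\sup_Xv-v\ge0,\qquad m_v(s):=\MA(v)(\{d_v\ge s\}).
\]
We write $m:=m_\psi$, and $q(y):=\inf\{s\ge0\mid m(s)\le y\}$ for $y>0$. Thus $q$ is the decreasing rearrangement of $V_\theta-\psi$ with respect to $\mu$. Finally, $L_0\ge1$ is the constant of Lemma \ref{tail}, which depends only on $(X,\theta)$, and
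\[
L:=L_0+A,\qquad t_*:=2^{n+3}\bigl(L+q(1/4)\bigr).
\]

Here is the main result.

\begin{theorem}\label{main}
The entropy $H(t)$ decreases to $0$, and $u_t-\sup_Xu_t\to\psi$ in $L^1(dV)$ as $t\to\infty$. Moreover, there is a constant $C$, depending only on $n$, such that
\begin{itemize}
\item[(i)] for all $t\ge t_*$,
\[
H(t)\ge C^{-1}\mu(\{\psi\le V_\theta-Ct\});
\]
\item[(ii)] for all $0<\ep\le1/8$,
\[
H(t)\le C\ep\qquad\text{whenever}\qquad t\ge C\int_\ep^1\bigl(L+q(y)\bigr)\frac{dy}{y}.
\]
\end{itemize}
\end{theorem}

For polynomial and slower decay, the two estimates determine the rate. Recall that $\psi\in\E^p$ means $d_\psi\in L^p(\mu)$. We write $a\asymp b$ if $a/b$ stays between two positive constants for large $t$.

\begin{corollary}\label{cor}
\mbox{}
\begin{itemize}
\item[(i)] If $0<m(t)\le D\,m(2t)$ for some $D$ and all large $t$, then
\[
H(t)\asymp\mu(\{\psi\le V_\theta-t\}).
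\]
\item[(ii)] For every $p>0$, we have $\psi\in\E^p$ if and only if $\int_1^\infty t^{p-1}H(t)\,dt<\infty$.
\item[(iii)] If $\psi\in\E^1$, then $u_t\to\psi+a$ in $L^1(dV)$ for some $a\in\R$. Otherwise
\[
\sup_Xu_t\asymp\int_X\min(d_\psi,t)\,d\mu\longrightarrow\infty .
\]
\item[(iv)] If $\Lambda:=L+\sup d_\psi<\infty$, then $H(t)\le Ce^{-t/(C\Lambda)}$ for $t\ge C\Lambda$, where $C=C(n)$, and $u_t\to\psi+a$ exponentially fast in $L^2(\mu)$. If in addition $\mu\le C'cap_\theta^{1+\alpha}$ for some $C',\alpha>0$, then $\sup|u_t-\psi-a|\to0$ exponentially fast.
\end{itemize}
\end{corollary}

Part (iv) extends Cao's exponential convergence to every measure with a bounded potential. Its last assertion covers the measures dominated by a Monge-Amp\`ere measure with H\"older continuous potential when $\theta$ is semi-positive; see \cite[Section 4.1]{Ka26}.

Exponential convergence fails already for $L^1$ densities. On $\mathbb{P}^n$, take $\psi$ smooth outside one point, with $\theta_\psi=-dd^c(-\log|z|)^{b}$ near that point and $0<b<1$. Then $m(t)\asymp t^{-n(1-b)/b}$, so by (i) every polynomial rate occurs. If $m$ is positive but decays faster than every power, our two bounds need not match. For example, $m(t)\asymp e^{-t}$ gives $e^{-Ct}\le H(t)\le e^{-\sqrt t/C}$ for large $t$, and we do not determine the exact order in that case.

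Both parts of Theorem \ref{main} come from our second result, which is elliptic. For $u,v\in\E$ put
\[
I(u,v):=\int_\R\bigl(\MA(v)-\MA(u)\bigr)(\{u-v>s\})\,ds\in[0,\infty].
\]
This is symmetric in $u$ and $v$. It equals Aubin's functional $\int(u-v)(\MA(v)-\MA(u))$ when the latter converges absolutely. Let $\hel(u,v):=\|\sqrt{\MA(u)}-\sqrt{\MA(v)}\|_{L^2}$ be the Hellinger distance.

\begin{theorem}\label{poincare}
Let $u,v\in\E$ and $M\ge L_0$, and let $a$ be a median of $u-v$ with respect to $\MA(u)$. There is $C=C(n)$ such that
\begin{itemize}
\item[(i)] for all $b>0$,
\[
\int_X\min(|u-v-a|,b)^2\,\MA(u)\le CM\,I(u,v)+Cb^2m_u(M);
\]
\item[(ii)] for all $0<s\le M$,
\[
\MA(u)(\{|u-v-a|>s\})\le C\frac{M^2}{s^2}\,\hel(u,v)^2+Cm_u(M).
\]
\end{itemize}
\end{theorem}

Poincar\'e and Sobolev inequalities without curvature assumptions were obtained by Guo, Phong, Song and Sturm \cite{GPSS} and by Guedj and T\^o \cite{GT25}, under integrability conditions on the density. Tian and Zheng \cite[Lemma 2.1]{TZ26} bound a Poincar\'e constant of a smooth K\"ahler metric by the uniform norm of its potential and a lower bound for its density. Related inequalities in optimal transport are in \cite{DM23,CDV}. Theorem \ref{poincare} assumes nothing on the density and no bound on the potential.

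We take from \cite{GPSS,GT25} the idea of producing superharmonic functions by an auxiliary Monge-Amp\`ere equation. The main additional step is an induction on the measure of the level sets, in which the inequality is applied to the auxiliary function itself (Lemma \ref{key}). The use of weak Poincar\'e inequalities for subexponential decay goes back to R\"ockner and Wang \cite{RW01}, and the integral in Theorem \ref{main}(ii) is modeled on mixing time bounds for Markov chains \cite{GMT06}.

\medskip
\textbf{Organization.} Section 2 lists the facts that we quote and proves an estimate for sublevel sets. Section 3 contains the proof of Theorem \ref{poincare}. Section 4 constructs the flow by discretizing time. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 5.

\section{Preliminaries}

\subsection{Non-pluripolar products}
None of our measures charges pluripolar sets, so we ignore such sets when we subtract potentials. The capacity $cap_\theta(E)$ is the supremum of $\MA(v)(E)$ over all $\theta$-psh $v$ with $V_\theta-1\le v\le V_\theta$. We use the following known facts. In them $\nu$ is a finite non-zero non-pluripolar measure.

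\begin{itemize}
\item[(P1)] The class $\E$ is convex and contains every $\theta$-psh function lying above one of its elements. For $v_i\in\E$, the product $\theta_{v_1}\wedge\dots\wedge\theta_{v_n}$ is a probability measure. It is multilinear, and local in the plurifine topology \cite{BEGZ10,DDL18a}.
\item[(P2)] If $u,v\in\E$ and $T$ is a product of $n-1$ currents $\theta_{v_i}$ with $v_i\in\E$, then $\int_{\{u<v\}}\theta_v\wedge T\le\int_{\{u<v\}}\theta_u\wedge T$. In particular $\int_{\{u<v\}}\MA(v)\le\int_{\{u<v\}}\MA(u)$ \cite{BEGZ10,DDL18b}.
\item[(P3)] If $u,v\in\E$ and $v\le u$ holds $\MA(u)$-a.e., then $v\le u$ on $X$ \cite{DDL18a}.
\item[(P4)] If $\MA(v_i)\ge f_i\nu$ for $1\le i\le n$, then $\theta_{v_1}\wedge\dots\wedge\theta_{v_n}\ge(f_1\cdots f_n)^{1/n}\nu$ \cite{Di09}, \cite[Proposition 1.11]{BEGZ10}.
\item[(P5)] The equation $\MA(\phi)=\nu/\nu(X)$ has a solution in $\E$, unique up to a constant \cite{BEGZ10}. For $\lambda>0$, the equation $\MA(\phi)=e^{\lambda\phi}\nu$ has a solution in $\E$ \cite[Section 4]{DDL18b}.
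\item[(P6)] Let $v_j\to v$ in $L^1(dV)$, where all functions are $\theta$-psh. Then $v_j\to v$ in $\nu$-measure (apply \cite[Lemma 11.5]{GZ17} to $\max(v_j,-R)$). If $\MA(v_j)\ge f_j\nu$ and $0\le f_j\to f$ in $L^1(\nu)$, then $\MA(v)\ge f\nu$ \cite[Lemma 2.8]{DDL21}.
\item[(P7)] We have $\MA(V_\theta)\le C\,dV$ \cite{DDL18a} and $\int_EdV\le C\,cap_\theta(E)^2$ \cite[Section 4]{BEGZ10}, where $C=C(X,\theta,dV)$.
\item[(P8)] Let $\Omega$ be the ample locus and $T$ a closed positive $(n-1,n-1)$-current. Let $f,g$ be bounded functions, each a difference of quasi-psh functions locally bounded on $\Omega$. Then
\[
\int_\Omega f\,dd^cg\wedge T=\int_\Omega g\,dd^cf\wedge T=-\int_\Omega df\wedge d^cg\wedge T
\]
\cite[Theorem 1.14]{BEGZ10}.
\end{itemize}

For $v\in\E$ we write $v^j:=\max(v,V_\theta-j)$. By (P1), top degree products of such truncations converge in total variation to the corresponding products of the original functions.

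\begin{lemma}\label{comp}
Let $u,v\in\E$ satisfy $\MA(u)=f\nu$ and $\MA(v)\ge g\nu$. If $g>f$ holds $\nu$-a.e. on $\{u<v\}$, then $v\le u$.
\end{lemma}
\begin{proof}
By (P2) we have $\nu(\{u<v\})=0$. Now apply (P3).
\end{proof}

\subsection{An estimate on sublevel sets}
The next lemma is a Chern-Levine-Nirenberg inequality localized to a sublevel set.

\begin{lemma}\label{tail}
There is $L_0=L_0(X,\theta)\ge1$ such that for all $u,\phi\in\E$, $M\ge L_0$, $s\ge0$ and $K>0$,
\[
\MA(u)\bigl(\{d_\phi\ge s+(K+1)M\}\bigr)\le\frac{2^n}{K}\,m_\phi(s)+m_u(M).
\]
\end{lemma}
\begin{proof}
We may assume that $\sup u=\sup\phi=0$. If $V_\theta-1\le v\le V_\theta$, then
\[
\{d_\phi>s+1\}\subset\{\phi<v-s\}\subset\{d_\phi\ge s\}.
\]
So (P2) gives $cap_\theta(\{d_\phi>s+1\})\le m_\phi(s)$. The functions $d_\phi$ are uniformly bounded in $L^2(dV)$. By (P7) and the Cauchy-Schwarz inequality, there is $L_0\ge1$ such that
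\begin{equation}\label{ref}
\int_X(d_\phi-s-1)_+\,\MA(V_\theta)\le L_0\,m_\phi(s).
\end{equation}

Now put $v=u^M$, $a=s+M$ and $T=\sum_{i=0}^{n-1}\theta_v^i\wedge\theta_{V_\theta}^{n-1-i}$. For $j>a$, the bounded functions $\phi^a-\phi^j$ increase to $(d_\phi-a)_+$. By (P8) and locality,
\begin{align*}
\int_X(\phi^a-\phi^j)\bigl(\MA(v)-\MA(V_\theta)\bigr)
&=\int_X(V_\theta-v)(\theta_{\phi^j}-\theta_{\phi^a})\wedge T\\
&\le M\int_{\{d_\phi\ge a\}}\theta_{\phi^j}\wedge T .
\end{align*}
Let $\bar v=(v+V_\theta)/2$. Then $T\le2^{n-1}\theta_{\bar v}^{n-1}$ term by term, and
\[
\{d_\phi\ge a\}\subset\{\phi<\bar v-s\}\subset\{d_\phi\ge s\}.
\]
Applying (P2) $n-1$ times, we get $\int_{\{d_\phi\ge a\}}\theta_\phi\wedge T\le2^{n-1}m_\phi(s)$. Letting $j\to\infty$ and using \eqref{ref}, we obtain
\[
\int_X(d_\phi-a)_+\,\MA(v)\le2^nM\,m_\phi(s).
\]
Since $\MA(u)=\MA(v)$ on $\{d_u<M\}$, Markov's inequality gives the result.
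\end{proof}

Taking $u=\psi$, $M=L+q(1/4)$, $s=0$ and $K=2^{n+2}$, we see that
\begin{equation}\label{half}
\mu(\{d_\phi<t_*\})\ge1/2\qquad\text{for every }\phi\in\E.
\end{equation}

\section{Poincar\'e Type Lemmas}

In this section we fix $u\in\E$ with $\sup u=0$ and $M\ge L_0$. We put $\nu:=\MA(u)$ and $\kappa:=m_u(M)$. Let $\mathcal D$ be the set of functions $w=\pm(u-v)$ with $v\in\E$. It is stable under adding constants. For such a $w$ we define
\[
\Delta w:=\pm(\theta_u-\theta_v)\wedge\theta_u^{n-1},\qquad \Phi_w(s):=-(\Delta w)(\{w>s\}).
\]
Write $\MA(v)-\MA(u)=\sum_{i}(\theta_v-\theta_u)\wedge\theta_v^i\wedge\theta_u^{n-1-i}$ and apply (P2) to each term. This gives
\begin{equation}\label{flux}
0\le\Phi_w(s)\le\pm\bigl(\MA(v)-\MA(u)\bigr)(\{w>s\}).
\end{equation}

We first need Picone's inequality for the operator $\Delta$.

\begin{lemma}\label{picone}
Let $w\in\mathcal D$ and $\phi\in\E$, and assume that $g:=u-\phi\ge g_0$ for a constant $g_0>0$. If $\chi\in C^\infty(\R)$ and $\chi'$ has compact support, then
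\[
-\int_X\frac{\chi(w)^2}{g}\,\Delta g\le\int_\R\chi'(s)^2\,\Phi_w(s)\,ds .
\]
\end{lemma}
\begin{proof}
Let $w=\pm(u-v)$ and $\Xi(r)=\int_{-\infty}^r\chi'^2$. By Fubini's theorem the right-hand side is $-\int_X\Xi(w)\Delta w$. Replace $u,v,\phi$ by $u^j$, $v^j$, $(\phi+g_0)^j-g_0$. As $j\to\infty$, the integrands are uniformly bounded and converge outside a pluripolar set, while the measures converge in total variation. So we may assume that $u,v,\phi$ have minimal singularities. Then $w$ and $g$ are bounded.

We check that (P8) applies to every smooth function of $(w,g)$. On a compact rectangle containing the range of $(w,g)$, such a function is a difference of two smooth convex functions. If $\Psi$ is convex with partial derivatives bounded by $R$, then $\Psi(w,g)+2R(u+v+\phi)$ is convex and non-decreasing in $(u,v,\phi)$. It is therefore $6R\theta$-psh on $\Omega$, and it extends to $X$ since it is bounded above.

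With $T=\theta_u^{n-1}$, (P8) and the Cauchy-Schwarz inequality now give
\begin{align*}
-\int_X\frac{\chi(w)^2}{g}\Delta g
&=\int_\Omega\Bigl(\frac{2\chi(w)\chi'(w)}{g}\,dw\wedge d^cg-\frac{\chi(w)^2}{g^2}\,dg\wedge d^cg\Bigr)\wedge T\\
&\le\int_\Omega\chi'(w)^2\,dw\wedge d^cw\wedge T=-\int_X\Xi(w)\Delta w.\qedhere
\end{align*}
\end{proof}

The following capacitary inequality is the key step of the paper.

\begin{lemma}\label{key}
There is $Q=Q(n)\ge1$ such that, for all $\delta>0$ and all $w\in\mathcal D$ with $\nu(\{w>0\})\le1/2$,
\begin{equation}\label{cap}
\nu(\{w\ge\delta\})\le\max\Bigl\{8\kappa,\ \frac{QM}{\delta^2}\int_0^\delta\Phi_w(s)\,ds\Bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\gamma=(5/4)^{1/n}-1$, $N=16/\gamma$ and $Q=2^{n+5}N^2$. We prove by induction on $j$ that \eqref{cap} holds for all pairs $(w,\delta)$ whose left-hand side exceeds $2^{-j}$. For $j=1$ there is no such pair. Assume the claim for $j-1$. Let $E=\{w\ge\delta\}$ and $y=\nu(E)>2^{-j}$. We may assume that $y>8\kappa$, so that $\kappa<1/16$.

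\smallskip
\emph{Step 1: an auxiliary equation.} The set $B=\{w\le0\}\cap\{d_u<M\}$ satisfies $\nu(B)\ge7/16$. Define
\[
F=1+\tfrac14\one_E+\tfrac y8\one_{X\setminus B}-\beta\one_B,
\]
where $\beta$ is chosen so that $\int F\,d\nu=1$. Then $0\le\beta\le3/7$. Hence $0<F\le2$ and $\int(F-1)_+\,d\nu\le y$. Let $\phi\in\E$ solve
\[
\MA(\phi)=F\nu,\qquad\sup_X\phi=-2M,
\]
and put $g=u-\phi=d_\phi-d_u+2M$. On $B$ we have $u>V_\theta-M\ge\phi+M$, and outside $B$ we have $F>1$. So Lemma \ref{comp} gives $g\ge M$. By \eqref{flux} and (P4),
\begin{equation}\label{g}
\Phi_g\le y\ \text{ on }\R,\qquad -\Delta g\ge(F^{1/n}-1)\nu\ge\gamma\one_E\,\nu\ \text{ on }\{w>0\}.
\end{equation}

\emph{Step 2: the size of $g$ on $E$.} Let $s_1=(2^{n+2}+3)M$. Since $g\le d_\phi+2M$, Lemma \ref{tail} with $s=0$ and $K=2^{n+2}$ gives $\nu(\{g>s_1\})\le1/2$. Let $s_2=s_1+QM/N$. We claim that
\[
\nu(\{g\ge s_2\})\le Ny.
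\]
Otherwise this measure exceeds $2^{-(j-1)}$, and the induction hypothesis applies to the pair $(g-s_1,QM/N)$. As $\Phi_g\le y$, it bounds the same measure by $\max\{8\kappa,Ny\}=Ny$, which is a contradiction.

On $\{d_u<M\}$ we have $g\ge d_\phi$. Therefore $m_\phi(s_2)\le2(Ny+\kappa)\le4Ny$. Lemma \ref{tail} with $s=s_2$ and $K=2^{n+4}N$ now gives
\[
\nu\bigl(\{g\ge s_2+(K+3)M\}\bigr)\le y/4+\kappa\le y/2 .
\]
We have $s_2+(K+3)M\le(Q/N+2^{n+5}N)M=2QM/N$. So $g\le2QM/N$ on a subset of $E$ of measure at least $y/2$.

\smallskip
\emph{Step 3: conclusion.} Choose a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[\delta,\infty)$ and $|\chi'|\le2/\delta$. By Step 2, \eqref{g} and Lemma \ref{picone},
\[
\frac{\gamma Ny}{4QM}\le\gamma\int_E\frac{d\nu}{g}\le\frac4{\delta^2}\int_0^\delta\Phi_w(s)\,ds .
\]
Since $\gamma N=16$, this is \eqref{cap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
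We treat the two functions $w=\pm(u-v-a)$ separately. Each satisfies $\nu(\{w>0\})\le1/2$.

(i) We use Maz'ya's truncation argument \cite{Ma11}. Let $\delta_j=2^{-j}b$ for $j\ge1$. Then
\[
\min(w_+,b)^2\le16\sum_{j\ge1}\delta_j^2\,\one_{\{w\ge2\delta_j\}}.
\]
Applying Lemma \ref{key} to the pairs $(w-\delta_j,\delta_j)$, we get
\[
\int_X\min(w_+,b)^2\,d\nu\le16\sum_{j\ge1}\Bigl(8\kappa\delta_j^2+QM\int_{\delta_j}^{2\delta_j}\Phi_w\Bigr).
\]
By \eqref{flux} we have $\int_\R\Phi_w\le I(u,v)$, and (i) follows.

(ii) Fix $\hel>\hel(u,v)$. For any Borel set $E$, the triangle inequality gives
\begin{equation}\label{hel}
\bigl|\sqrt{\MA(v)(E)}-\sqrt{\nu(E)}\bigr|\le\hel .
\end{equation}
Let $y(r)=\nu(\{w>r\})$. By \eqref{flux} and \eqref{hel}, $\Phi_w\le\hel\,(2\sqrt{y(r)}+\hel)$ on $[r,\infty)$. For $r>0$, Lemma \ref{key} applied to $(w-r,r)$ gives
\[
y(2r)\le\max\Bigl\{8\kappa,\ \frac{QM\hel}{r}\bigl(2\sqrt{y(r)}+\hel\bigr)\Bigr\}.
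\]
Put $Y=8\kappa+(12QM\hel/s)^2\ge\hel^2$. If $j\ge1$ and $y(2^{-j}s)\le4^jY$, then
\[
y(2^{-j+1}s)\le\max\Bigl\{8\kappa,\ 4^j\,\frac{3QM\hel}{s}\sqrt Y\Bigr\}\le4^{j-1}Y .
\]
The hypothesis holds for large $j$. By descending induction, $y(s)\le Y$. Finally, let $\hel$ decrease to $\hel(u,v)$.
\end{proof}

\section{Existence and Uniqueness Result}

\subsection{Discretization in time}
Fix $h>0$, and put $t_k=kh$ and $v_0=u_0$. We use the implicit Euler scheme, which for smooth data is a form of Rubinstein's Ricci iteration \cite{Ru08}:
\begin{equation}\label{euler}
\MA(v_k)=e^{f_k}\mu,\qquad f_k:=\frac{v_k-v_{k-1}}{h},\qquad k\ge1.
\end{equation}
Pointwise statements below are made on the set $\{\psi>-\infty\}$.

\begin{lemma}\label{scheme}
There are $v_k\in\E$ which solve \eqref{euler} and satisfy $v_k\ge\psi-A$. The sequence $f_k-n\log k$ is non-increasing.
\end{lemma}
\begin{proof}
Suppose that $v_{k-1}\ge\psi-A$ is given. By (P5), there are $\phi_j\in\E$ with
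\[
\MA(\phi_j)=g_j\mu,\qquad g_j=e^{(\phi_j-\max(v_{k-1},-j))/h}.
\]
Lemma \ref{comp} gives $\phi_j\ge\phi_{j+1}\ge\psi-A$. Let $v_k\in\E$ be the limit. We have $\{g_j>e^{s/h}\}\subset\{\phi_j>v_{k-1}+s\}$, so by (P2),
\[
\int_{\{g_j>e^{s/h}\}}g_j\,d\mu\le\MA(v_{k-1})(\{\phi_1>v_{k-1}+s\})\longrightarrow0\quad\text{as }s\to\infty .
\]
Thus the $g_j$ are uniformly integrable, and $g_j\to e^{f_k}$ in $L^1(\mu)$. By (P6), $\MA(v_k)\ge e^{f_k}\mu$. Both sides have mass one, so \eqref{euler} holds.

Put $r_0=0$ and $r_k=e^{f_k/n}$ for $k\ge1$. Assume that $r_{k-1}\ge\frac{k-1}{k}r_k$, which is true for $k=1$. Let
\[
\phi=\frac{v_{k-1}+v_{k+1}}2-\frac{nh}2\log\frac{k+1}k .
\]
By (P4), $\MA(\phi)\ge\bigl(\frac{r_{k-1}+r_{k+1}}2\bigr)^n\mu$. We have $\{v_k<\phi\}=\{r_{k+1}>\frac{k+1}kr_k\}$, and on this set $r_{k-1}+r_{k+1}>2r_k$. By Lemma \ref{comp} the set is empty. This completes the induction.
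\end{proof}

We set
\[
S(t):=\int_X\min(d_\psi+A,t)\,d\mu\le t,\qquad b(t):=n+2+\frac{2t_*}{t}.
\]

\begin{lemma}\label{est}
For $k\ge1$, we have $\int_Xe^{(v_k-u_0)/t_k}d\mu\le1$, and
\begin{gather}
\sup_Xv_k\le t_*+2S(t_k),\label{sup}\\
-b(t_k)-\frac{d_\psi}{t_k}\le f_k\le b(t_k)-\frac{d_{v_k}}{t_k}.\label{dot}
\end{gather}
\end{lemma}
\begin{proof}
The function $(v_k-u_0)/t_k$ is the average of $f_1,\dots,f_k$, so the first claim follows from the convexity of the exponential. Since $e^x\ge1+\max(x,-1)$ and $u_0-v_k\le d_\psi+A$, it implies that
\[
\int_X(v_k-u_0)_+\,d\mu\le\int_X\min\bigl((u_0-v_k)_+,t_k\bigr)\,d\mu\le S(t_k).
\]
On $\{d_{v_k}<t_*\}$ we have $v_k-u_0\ge\sup v_k-t_*$. So \eqref{half} gives \eqref{sup}. In particular, $\sup v_k+A\le2t_*+2t_k$.

By Lemma \ref{scheme}, $f_i\ge f_k-n\log(k/i)$ for $i\le k$. Since $\sum_{i\le k}\log(k/i)\le k$, we get
\[
t_k(f_k-n)\le v_k-u_0\le\sup_Xv_k+A-d_{v_k}.
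\]
Similarly $f_i\le f_k+n$ for $k<i\le2k$, and therefore
\[
t_k(f_k+n)\ge v_{2k}-v_k\ge-d_\psi-A-\sup_Xv_k .
\]
These two inequalities give \eqref{dot}.
\end{proof}

\subsection{The continuous flow}

\begin{theorem}\label{wellposed}
There is a unique solution $(u_t)$ in the sense of Definition \ref{def}. Along a sequence $h\to0$, for every $t>0$ and with $k=\lfloor t/h\rfloor$, we have $v_k\to u_t$ in $L^1(dV)$ and $\mu$-a.e., and $f_k\to\dot u_t$ $\mu$-a.e. In particular $u_t\ge\psi-A$, and Lemma \ref{est} holds for $(t,u_t,\dot u_t)$ in place of $(t_k,v_k,f_k)$, with \eqref{dot} valid $\mu$-a.e.
\end{theorem}
\begin{proof}
\emph{Existence.} Write $u^h_t=v_{\lfloor t/h\rfloor}$ and $f^h_t=f_{\lfloor t/h\rfloor}$. By \eqref{sup}, (P6) and a diagonal argument, there is a sequence $h\to0$ along which $u_t^h$ converges $\mu$-a.e. for all rational $t>0$. For fixed $x$, \eqref{dot} bounds $f_t^h(x)$ locally uniformly in $t>0$, and
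\[
u^h_{t'}(x)-u^h_t(x)=\int_t^{t'}f^h_\tau(x)\,d\tau+O(h).
\]
Hence, for $\mu$-a.e. $x$, $u_t^h(x)$ converges for all $t>0$ to a limit $U(t,x)$. By the monotonicity in Lemma \ref{scheme}, $U-nt\log t$ is concave in $t$, and $f_t^h\to\partial_tU$ wherever this derivative exists.

By Fubini's theorem and dominated convergence, $\int e^{\partial_tU}d\mu=1$ for a.e. $t$. Taking one-sided limits, we get $\int e^{\partial_t^\pm U}d\mu=1$ for every $t$. As $\partial_t^+U\le\partial_t^-U$, the derivative exists $\mu$-a.e. for every $t$, and $e^{f_t^h}\to e^{\partial_tU}$ in $L^1(\mu)$.

Let $u_t$ be a cluster point of $u_t^h$ in $L^1(dV)$. Then $u_t\ge\psi-A$. By (P6), $u_t=U(t,\cdot)$ $\mu$-a.e. and $\MA(u_t)=e^{\partial_tU}\mu$. By (P3) the cluster point is unique. The three-point inequalities expressing the concavity of $u_t-nt\log t$ hold $\mu$-a.e., hence everywhere by (P3). So for $\mu$-a.e. $x$, the continuous functions $u_t(x)$ and $U(t,x)$ agree for all $t$.

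It remains to check the initial value. The sequence $v_k-nh\log k!$, $k\ge0$, is concave. For $1\le k\le N$ this gives
\[
v_k\ge\Bigl(1-\frac kN\Bigr)u_0+\frac kN(\psi-A)+nt_k\Bigl(\log\frac kN-1\Bigr).
\]
Taking $N=\lfloor1/h\rfloor$, we get $u_t\ge(1-t)u_0+t(\psi-A)+nt(\log t-1)$ for $t\le1$. Thus $\lim_{t\to0}u_t$, which exists by concavity, is at least $u_0$. By Lemma \ref{est} and Fatou's lemma, $\mu(\{u_t>u_0+\delta\})\le e^{-\delta/t}$ for $\delta>0$. So the limit equals $u_0$ $\mu$-a.e.

\smallskip
\emph{Uniqueness.} Let $(u_t)$ and $(\phi_t)$ be two solutions. For $\ep,\delta>0$ put
\[
w_t=u_t-\phi_{t+\ep}-\delta,\qquad\sigma_t=(t+\ep)^{-n}e^{\dot\phi_{t+\ep}}.
\]
For $\mu$-a.e. $x$, $\sigma_t$ is non-increasing in $t$, and $w_t$ is absolutely continuous on bounded intervals of $[0,\infty)$. Using $(a-b)e^b\le e^a-e^b$, we get
\[
(w_t)_+\sigma_t\le(w_0)_+\sigma_0+\int_0^t\one_{\{w_\tau>0\}}\frac{e^{\dot u_\tau}-e^{\dot\phi_{\tau+\ep}}}{(\tau+\ep)^n}\,d\tau .
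\]
By (P2), the last term has non-positive integral with respect to $\mu$. By concavity, $\dot\phi_\ep\le n+(\phi_\ep-u_0)/\ep=n-(w_0+\delta)/\ep$. Therefore
\[
\int_X(w_t)_+\sigma_t\,d\mu\le e^n\ep^{1-n}e^{-\delta/\ep}.
\]
Letting $\ep\to0$, Fatou's lemma gives $u_t\le\phi_t+\delta$ $\mu$-a.e. Hence $u_t\le\phi_t$ by (P3), and equality follows by symmetry.
\end{proof}

\begin{remark}\label{same}
Suppose that $\theta$ is semi-positive and $\psi$ is bounded. Then our solution is bounded and locally uniformly semi-concave in $t$. By the uniqueness theorems \cite[Theorem B]{GLZ20} and \cite[Theorem 1.3]{Ka26}, it is the pluripotential solution of those papers. For smooth positive data it is Cao's solution.
\end{remark}

\section{Convergence Result}

In the first two subsections, all constants $C,C_1,C_2,\dots$ depend only on $n$. Note that $b(t)\le n+4$ for $t\ge t_*$. Let $\eta(r)=r\log r-r+1$, so that $H(t)=\int\eta(e^{\dot u_t})\,d\mu$. We have $\eta(r)\ge(\sqrt r-1)^2$, and hence
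\begin{equation}\label{hH}
\hel(u_t,\psi)^2\le H(t).
\end{equation}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $t\ge t_*$ and $M=(n+5)t$. By \eqref{dot}, $\dot u_t\le-1$ on $\{d_{u_t}\ge M\}$. Since $r\le2\eta(r)$ for $r\le1/e$, we get $m_{u_t}(M)\le2H(t)$.

Apply Theorem \ref{poincare}(ii) with $u=u_t$, $v=\psi$ and $s=M$. By \eqref{hH}, the set
\[
Z=\{|u_t-\psi-a|>M\}\cup\{d_{u_t}\ge M\}
\]
satisfies $\MA(u_t)(Z)\le CH(t)$. By \eqref{hel} and \eqref{hH}, also $\mu(Z)\le C_1H(t)$.

Outside $Z$, the function
\[
d_\psi=d_{u_t}+(u_t-\psi)-\sup_Xu_t
\]
takes its values in an interval of length $3M$. If $C_1H(t)<1/2$, then by \eqref{half} the set $X\setminus Z$ meets $\{d_\psi<t_*\}$. In that case $d_\psi<4M$ outside $Z$, and so $m(4M)\le C_1H(t)$. If $C_1H(t)\ge1/2$, then $m(4M)\le1\le2C_1H(t)$.
\end{proof}

\subsection{Upper bound}
Put $\rho_k=e^{f_k}$ and $H_k=\int\rho_k\log\rho_k\,d\mu$. By Theorem \ref{wellposed} and dominated convergence, $H_{\lfloor t/h\rfloor}\to H(t)$ for every $t>0$.

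\begin{lemma}\label{dissip}
Let $k\ge2$. Then $I(v_k,v_{k-1})\le h(H_{k-1}-H_k)$. If moreover $t_k\ge t_*$ and $M\ge L_0$, then
\[
H_k\le C\Bigl(M\,\frac{H_{k-1}-H_k}{h}+m_{v_k}(M)+m(t_k)\Bigr).
\]
\end{lemma}
\begin{proof}
For a bounded probability density $\rho$, we have
\[
\int_X\rho\log\rho\,d\mu=\int_\R\Bigl(\int_X(\rho-e^s)_+\,d\mu-(1-e^s)_+\Bigr)ds .
\]
Since $(\rho_{k-1}-e^s)_+-(\rho_k-e^s)_+\ge\one_{\{f_k>s\}}(\rho_{k-1}-\rho_k)$, it follows that
\[
H_{k-1}-H_k\ge\int_\R\bigl(\MA(v_{k-1})-\MA(v_k)\bigr)(\{f_k>s\})\,ds=\frac{I(v_k,v_{k-1})}{h}.
\]

Let $a$ be a median of $f_k$ with respect to $\rho_k\mu$. Theorem \ref{poincare}(i) with $b=h$ gives
\[
P:=\int_X\min(|f_k-a|,1)^2\rho_k\,d\mu\le CM\,\frac{H_{k-1}-H_k}{h}+Cm_{v_k}(M).
\]
By \eqref{dot}, $f_k\le n+4$ everywhere, and $f_k\ge-n-5$ on $G=\{d_\psi<t_k\}$. In particular $a\le n+4$. Also $e^a\ge\int_{\{f_k\le a\}}\rho_k\,d\mu\ge1/2$. So $(\rho_k-e^a)^2$ is at most $C\min(|f_k-a|,1)^2\rho_k$ on $G$, and at most $C$ outside $G$. Since $\rho_k$ has mean one,
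\[
H_k\le\int_X(\rho_k-1)^2\,d\mu\le\int_X(\rho_k-e^a)^2\,d\mu\le CP+Cm(t_k).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{dissip}, $H$ is non-increasing. By \eqref{dot}, $H(t_*)\le n+4$. Fix $T>0$, to be chosen later. For $0<y<1$ put
\[
M=M(y):=q(y)+3t_*+2S(T).
\]
Let $M\le t_k\le T$, with $h$ small. Then $m(t_k)\le y$. By \eqref{sup} and $v_k\ge\psi-A$, we have $d_{v_k}\le d_\psi+2t_*+2S(T)$. Hence
\[
m_{v_k}(M)\le e^{n+4}\,m\bigl(q(y)+t_*\bigr)\le e^{n+4}y .
\]
So Lemma \ref{dissip} gives a constant $C_2\ge n+4$ such that
\[
\Bigl(1+\frac{h}{C_2M}\Bigr)(H_k-C_2y)\le H_{k-1}-C_2y .
\]
We iterate this and let $h\to0$. Since $e^{-2}<1/4$, we obtain
\begin{equation}\label{step}
H(t+2C_2M)\le C_2y+\tfrac14H(t)\qquad\text{if }M\le t\le T-2C_2M .
\end{equation}
Define $s_0=t_*$ and $s_j=s_{j-1}+(2C_2+1)M(2^{-j})$. By \eqref{step} and induction,
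\begin{equation}\label{dyadic}
H(s_j)\le2C_2\,2^{-j}\qquad\text{as long as }s_j\le T.
\end{equation}

Now let $0<\ep\le1/8$, and put
\[
\ell=\log(1/\ep),\qquad\tau=\tau(\ep):=\int_\ep^1\bigl(L+q(y)\bigr)\frac{dy}y .
\]
Choose $J$ with $2\ep\le2^{-J}<4\ep$. Then $J\le2\ell$. Since $q$ is non-increasing,
\[
\sum_{j=1}^Jq(2^{-j})\le2\tau,\qquad\ell\,\bigl(L+q(1/4)\bigr)\le3\tau,\qquad\ell\int_\ep^1q(y)\,dy\le\tau .
\]
The last estimate is Chebyshev's integral inequality for the two non-increasing functions $q$ and $1/y$. As $q$ is the rearrangement of $d_\psi$, we also have $S(T)\le A+\ep T+\int_\ep^1q\,dy$. Altogether,
\[
s_J\le C_3\tau+C_3\,\ep\ell\,T .
\]
Take $T=2C_3\tau$. If $C_3\ep\ell\le1/2$, then $s_J\le T$, and \eqref{dyadic} gives $H(T)\le8C_2\ep$. Otherwise $\ep$ is bounded below in terms of $n$, and (ii) follows from $t_*\le C\tau$ and $H(t_*)\le n+4$. This proves (ii).

Since $\tau(\ep)$ is finite for every $\ep$, we get $H(t)\to0$. By \eqref{hH}, $e^{\dot u_t}\to1$ in $L^1(\mu)$. By (P6), every cluster point $\phi$ of $u_t-\sup u_t$ satisfies $\MA(\phi)\ge\mu$. Since $\MA(\phi)$ has mass at most one, $\phi\in\E$ and $\MA(\phi)=\mu$. As $\sup\phi=0$, (P5) gives $\phi=\psi$.
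\end{proof}

\subsection{Exact rates}
From now on, constants may depend on all the data.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) We may assume that $D\ge2$ and that the doubling condition holds for $t\ge t_0\ge1$. Theorem \ref{main}(i) then gives $H(t)\ge c\,m(t)$ for large $t$. For the converse, let $t$ be large and $\ep=m(t)$. By doubling, $q(D^i\ep)\le2^{-i}t+2t_0$ for all $i\ge0$, and $\log(1/\ep)\le C\log t$. Hence
\[
\tau(\ep)\le2t\log D+(L+2t_0)\log(1/\ep)\le Ct .
\]
By Theorem \ref{main}(ii) and doubling, $H(C't)\le Cm(t)\le C''m(C't)$.

\smallskip
(ii) We have $\int d_\psi^p\,d\mu=\int_0^1q^p\,dy=p\int_0^\infty t^{p-1}m(t)\,dt$. So the ``if'' part follows from Theorem \ref{main}(i). Conversely, let $\psi\in\E^p$ and $a_i=L+q(2^{-i})$. Then $\tau(2^{-j})\le\sum_{i=1}^ja_i$, and
\[
\Bigl(\sum_{i=1}^ja_i\Bigr)^p\le C_p\max_{i\le j}2^{(j-i)/2}a_i^p\le C_p\sum_{i=1}^j2^{(j-i)/2}a_i^p .
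\]
Multiplying by $2^{-j}$ and summing over $j$, we get $\int_0^{1/8}\tau(\ep)^p\,d\ep<\infty$. By Theorem \ref{main}(ii), the set $\{t\mid H(t)>C\ep\}$ is contained in $(0,C\tau(\ep))$. Since $H$ is bounded on $[1,\infty)$, Fubini's theorem gives $\int_1^\infty t^{p-1}H\,dt<\infty$.

\smallskip
(iii) Let $\psi\in\E^1$. Then $S$ is bounded, so $-d_\psi-A\le u_t-V_\theta\le C$. By Theorem \ref{main}, every cluster point of $u_t$ has the form $\psi+a$. Jensen's inequality gives $\int\dot u_t\,d\mu\le0$, so $\int(u_t-V_\theta)\,d\mu$ is non-increasing. By (P6) and dominated convergence its limit is $a-\int d_\psi\,d\mu$. Hence $a$ is unique.

Now let $\psi\notin\E^1$. The upper bound for $\sup u_t$ is \eqref{sup}. For the lower bound we use the Monge-Amp\`ere energy $E$ on $\E^1$; see \cite{BBGZ13}. It is non-decreasing and satisfies
\[
E(V_\theta+c)=c,\qquad E(v)-E(v')\ge\int_X(v-v')\,\MA(v).
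\]
By \eqref{dot}, each $v_k$ belongs to $\E^1$. Therefore
\[
\sup_Xv_k\ge E(v_k)\ge-A+h\sum_{i=1}^kH_i .
\]
By Fatou's lemma, $\sup u_t\ge-A+\int_0^tH$. By Theorem \ref{main}(i), this is at least $c\int_0^tm(s)\,ds-C=c\int\min(d_\psi,t)\,d\mu-C$.

\smallskip
(iv) We have $\tau(\ep)\le\Lambda\log(1/\ep)$, so Theorem \ref{main}(ii) gives the bound for $H$. By \eqref{dot}, $|\dot u_t|\le n+5$ for large $t$. Hence $\|\dot u_t\|_{L^2(\mu)}^2\le CH(t)$. Integrating in time, we see that $u_t-\psi$ converges exponentially fast in $L^2(\mu)$. The limit is $a$, by (iii) and (P6).

For the last assertion we use Ko{\l}odziej's argument \cite{Ko98}. Let $t\ge t_*$, and let $u,v$ be the functions $u_t$ and $\psi+a$, in either order. Then $|v-V_\theta|\le C$ and $\MA(u)\le C\mu$. Put $y(s)=\mu(\{u<v-s\})$. Let $0<\delta\le1$, and let $\phi$ be $\theta$-psh with $V_\theta-1\le\phi\le V_\theta$. Applying (P2) to $u$ and $(1-\delta)v+\delta\phi-s-C\delta$, we get
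\[
\delta^n\,cap_\theta(\{u<v-s-C'\delta\})\le Cy(s).
\]
Hence $y(s+\delta)\le C(\delta^{-n}y(s))^{1+\alpha}$ for $0<\delta\le1$. Let $0<s\le1$. Iterating along the levels $(2-2^{-j})s$, we find $c>0$ such that $y(s)\le c\,s^{n(1+\alpha)/\alpha}$ implies $y(2s)=0$. In that case $v\le u+2s$ by (P3). Since $y(s)\le s^{-2}\|u-v\|^2_{L^2(\mu)}$, there is $\beta>0$ such that
\[
\sup|u_t-\psi-a|\le C\|u_t-\psi-a\|_{L^2(\mu)}^{\beta}
\]
for large $t$. The right-hand side tends to $0$ exponentially fast.
\end{proof}

\end{document}
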